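# A short proof that relatively hyperbolic groups have hyperbolically embedded virtually free subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda, Oguni and Yamagata proved that every non-elementary relatively hyperbolic group has a hyperbolically embedded, virtually non-abelian free subgroup. We give a short proof with explicit generators. If $a$ and $b$ are suitable powers of two non-commensurable hyperbolic elements of infinite order, the subgroup is the direct product of $\langle aba^3b^2a,\ bab^3a^2b\rangle$ and a finite group. The proof consists of three uses of one counting inequality and an inspection of these two words.

## 1. Introduction

We use Osin's definition of relative hyperbolicity [O1]. Groups need not be finitely generated, and peripheral families may be infinite. Let $G$ be hyperbolic relative to a family $\mathbb K$ of subgroups. A subgroup $V$ is *hyperbolically embedded relative to $\mathbb K$* if $G$ is hyperbolic relative to $\mathbb K\cup\{V\}$.

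**Theorem A** (Matsuda–Oguni–Yamagata [MOY1, Theorem 1.2]). *Suppose that $G$ is not virtually cyclic and is hyperbolic relative to a family $\mathbb K$ of proper subgroups. Then $G$ has a finitely generated, virtually non-abelian free subgroup that is hyperbolically embedded relative to $\mathbb K$. If $G$ is torsion-free, this subgroup can be taken to be free of rank two.*

### Previous proofs

Kapovich [K] treated torsion-free hyperbolic groups. The proof in [MOY1] builds on his work. It also uses a reduction to finitely generated groups, a combination theorem for relatively quasiconvex subgroups, results on their commensurators, height and width, and an induction over a finite subgroup of $\mathrm{Out}(F_n)$.

The simplest earlier proof that I know is that of Dahmani, Guirardel and Osin [DGO, Theorem 6.14], adapted to the present statement in [MOY2, Appendix B]. It produces a subgroup $F_n\times K(G)$, where $K(G)$ is the maximal finite normal subgroup of $G$. It has two stages.

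1. One constructs six independent elements $g_i$ whose maximal elementary subgroups are exactly $\langle g_i\rangle\times K(G)$ [DGO, Lemma 6.18]. This is a substantial argument in itself; see [AMO, Lemmas 3.6–3.8] for the relatively hyperbolic case.
2. One analyses words in high powers of the $g_i$, using an estimate for isolated components of geodesic polygons.

Maher and Sisto [MS] showed that random subgroups also give examples. Their argument again uses the special elements of the first stage. Halder and Sardar [HS] gave another proof for hyperbolic groups, along Kapovich's lines. The results of [DGO] and [MS] cover all acylindrically hyperbolic groups, which we do not consider.

### What is new

The contribution of this paper is a simpler proof of Theorem A, through the following explicit statement.

**Theorem B.** *Let $G$ be hyperbolic relative to $\mathbb K$ and also relative to $\mathbb K\sqcup\{A,B\}$, where $A\neq B$ are virtually cyclic. Let $a_0\in A$ and $b_0\in B$ have infinite order. Then there is $N\ge1$ with the following property. Put*
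$$a=a_0^N,\qquad b=b_0^N,\qquad x=aba^3b^2a,\qquad y=bab^3a^2b,$$
*and let $C$ be the centralizer of $\{a,b\}$ in $A\cap B$. Then $H=\langle x,y\rangle$ is free of rank two, $C$ is finite, and $V=HC\cong H\times C$ is hyperbolically embedded relative to $\mathbb K$.*

No condition is imposed on the torsion in $A$ and $B$, so the first stage above is not needed. The idea is that an element conjugating one non-trivial element of $H$ to another must lie in $\langle a,b\rangle(A\cap B)$. The finite group $A\cap B$ can only change the signs of $a$ and $b$, and the words $x,y$ detect every sign change.

The proof uses no polygon estimate, no theory of quasiconvex subgroups, no boundary, and no reduction to finitely generated groups. In Section 4 we also deduce the subgroup version [MOY1, Theorem 5.1] and the $F_n\times K(G)$ version.

Several ideas are borrowed. Counting isolated components is the method of [AMO, Lemmas 3.6 and 3.7], and Lemmas 1–3 below are streamlined relatives of statements found there, in [M, Section 6] and in [DGO, Lemma 4.21]. In particular, [AMO] uses two consecutive matched components to produce an element of $A\cap B$. Passing to a well-chosen malnormal subgroup of a free subgroup is Kapovich's strategy, and marking words by a distinctive syllable is a standard small cancellation device. All four lemmas are proved here in full.

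## 2. Three standard facts

Let $G$ be hyperbolic relative to a family $\mathbb P$, and let $X$ be a finite generating set relative to $\mathbb P$. Let $\Gamma_{\mathbb P}$ be the Cayley graph of $G$ over the alphabet $X\sqcup\bigsqcup_{P\in\mathbb P}(P\setminus\{1\})$, and let $|\cdot|_{\mathbb P}$ be the corresponding word length. Call an element *loxodromic* if it has infinite order and is not conjugate into a member of $\mathbb P$.

**Fact 1** [O2, Theorem 1.5]. *A subgroup $V$ is hyperbolically embedded relative to $\mathbb P$ if and only if it has both of the following properties.*

- *It is undistorted: there are a finite generating set $Y$ of $V$ and constants $\lambda,\mu$ such that $|v|_Y\le\lambda|v|_{\mathbb P}+\mu$ for all $v\in V$.*
- *It is almost malnormal: $V\cap gVg^{-1}$ is finite for all $g\in G\setminus V$.*

**Fact 2** [O2, Corollary 4.5, Theorem 4.3, Corollary 1.7]. *If $G$ is infinite and all members of $\mathbb P$ are proper, then $G$ has a loxodromic element. Every loxodromic element $g$ lies in a virtually cyclic subgroup $E(g)$ that is hyperbolically embedded relative to $\mathbb P$.*

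A *$P$-edge* of $\Gamma_{\mathbb P}$ is an edge labelled by a letter of $P\setminus\{1\}$. Its *coset* is the left coset of $P$ containing its endpoints. A $P$-edge of a closed path is *isolated* if no other $P$-edge of that path, counted with multiplicity, has the same coset. Such an edge is an isolated component in Osin's terminology.

**Fact 3** [O1, Lemma 2.27; see also AMO, Section 2]. *There are a finite set $\Omega\subset G$ and a constant $L>0$ with the following property. If $P\in\mathbb P$ and $g_1,\dots,g_k$ are the labels of distinct isolated $P$-edges of a closed path of length $\ell$, then all $g_i$ lie in $\langle\Omega\rangle$ and $\sum_i|g_i|_\Omega\le L\ell$.*

These are the only results on relative hyperbolicity needed for Theorems A and B. Facts 1 and 2 are also the starting point of [MOY1]. Fact 3 is a basic consequence of the linear relative isoperimetric inequality.

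## 3. Proof of Theorems A and B

Assume the hypotheses of Theorem B. Fix a finite generating set $X$ relative to $\mathbb K$. We work in the graph $\Gamma=\Gamma_{\mathbb K\sqcup\{A,B\}}$, with $\Omega$ and $L$ given by Fact 3. From now on we speak of cosets only for $A$-edges and $B$-edges. Since $A\ne B$, a coset of $A$ never equals a coset of $B$.

### The choice of $N$

The subgroup $\langle a_0\rangle$ has finite index in $A$. Its normal core is therefore infinite cyclic, and every subgroup of this core is normal in $A$. The same holds for $b_0$ and $B$. Only finitely many elements of $\langle\Omega\rangle$ have $\Omega$-length less than $8L$. So we can choose $N$ such that $a=a_0^N$ and $b=b_0^N$ satisfy:

- $\langle a\rangle$ is normal in $A$, and $\langle b\rangle$ is normal in $B$;
- no non-trivial power of $a$ or $b$ is among those finitely many elements.

Call an edge *heavy* if it is an $A$-edge labelled by a power of $a$, or a $B$-edge labelled by a power of $b$. Applying Fact 3 to $A$ and to $B$ gives:

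$$\text{A closed path of length }\ell\text{ has at most }\ell/4\text{ isolated heavy edges.}\tag{$*$}$$

A path is *alternating* if its edges are heavy and are alternately $A$-edges and $B$-edges.

### Three applications of $(*)$

**Lemma 1.** *Non-consecutive edges of an alternating path have disjoint cosets. In particular, all its edges have distinct cosets.*

*Proof.* Let the edges be $e_1,\dots,e_n$, with cosets $Y_1,\dots,Y_n$. Consecutive cosets are distinct, as one is a coset of $A$ and the other of $B$.

Suppose that $Y_i\cap Y_j\ne\emptyset$ with $j-i\ge2$, and take $j-i$ minimal. The path $e_{i+1}\cdots e_{j-1}$ has $m\ge1$ edges, starts in $Y_i$ and ends in $Y_j$. Close it up through a point of $Y_i\cap Y_j$, using at most one edge with coset $Y_j$ and at most one with coset $Y_i$. By minimality, each of $Y_{i+1},\dots,Y_{j-1}$ occurs only once in the list $Y_i,\dots,Y_j$. So the $m$ original edges are isolated. Now $(*)$ gives $m\le(m+2)/4$, which is false. ∎

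**Lemma 2.** *The endpoints of an alternating path of length $n$ are at distance at least $n/2$ in $\Gamma$.*

*Proof.* Close the path by a geodesic, of length $d$ say. By Lemma 1, each edge of the geodesic shares a coset with at most one edge of the alternating path. So at least $n-d$ heavy edges are isolated. By $(*)$ we have $n-d\le(n+d)/4$, so $d\ge3n/5$. ∎

By Lemma 2, the group $F=\langle a,b\rangle$ is free on $a,b$. The group $D=A\cap B$ is finite, because $\langle a\rangle\cap\langle b\rangle=1$ has finite index in it. Every element of $D$ conjugates $a$ to $a^{\pm1}$ and $b$ to $b^{\pm1}$. In particular, $FD$ is a subgroup of $G$.

**Lemma 3.** *Let $u,v\in F$, and suppose that neither is conjugate in $F$ to a power of $a$ or of $b$. If $g\in G$ and $gug^{-1}=v$, then $g\in FD$.*

*Proof.* Conjugating $u$ and $v$ in $F$ replaces $g$ by an element of $FgF$. So we may assume that each of them has the form $a^{i_1}b^{j_1}\cdots a^{i_t}b^{j_t}$, with $t\ge1$ and all exponents non-zero.

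Let $p$ be the alternating path from $1$ that spells $v^k$, and $q$ the alternating path from $g$ that spells $u^k$. Let $r$ be the distance from $1$ to $g$ in $\Gamma$. Choose $k$ so large that the total length $n=|p|+|q|$ exceeds $30r$. Since $gu^k=v^kg$, the paths $p$ and $q$, together with two paths of length $r$, form a closed path of length $n+2r$.

Match an edge of $p$ with an edge of $q$ if they have the same coset. By Lemma 1, each edge has at most one partner.

*Some two consecutive edges of $p$ are both matched.* Suppose not, and let $s$ be the number of matched pairs. Then $2s\le|p|$, since $|p|$ is even, and also $s\le|q|$. Hence $3s\le n$, and at least $n/3$ edges of $p$ and $q$ are unmatched. These edges have distinct cosets, so all but at most $2r$ of them are isolated in the closed path. By $(*)$,
$$n/3-2r\le(n+2r)/4.$$
This says that $n\le30r$, a contradiction.

Let $f\in F$ be the common vertex of two consecutive matched edges of $p$. Their cosets are $fA$ and $fB$. These cosets intersect, so by Lemma 1 the two partner edges are consecutive in $q$. Their common vertex has the form $gf'$ with $f'\in F$, and it lies in $fA\cap fB=fD$. Thus $g\in FDF=FD$. ∎

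### Two words in a free group

The last lemma concerns only the free group $F$ on $a,b$ and its subgroup $H$ generated by $x=aba^3b^2a$ and $y=bab^3a^2b$.

The word $x$ begins and ends with $a$, and $y$ begins and ends with $b$. So a reduced word in $x,y$ stays reduced when written out in $a,b$, and a cyclically reduced word stays cyclically reduced. Hence $H$ is free on $x,y$, and no non-trivial element of $H$ is conjugate in $F$ to a power of $a$ or of $b$.

**Lemma 4.** *Let $\sigma$ be an automorphism of $F$ with $\sigma(a)\in\{a,a^{-1}\}$ and $\sigma(b)\in\{b,b^{-1}\}$. Suppose that $f\sigma(u)f^{-1}=v$, where $f\in F$ and $u,v\in H\setminus\{1\}$. Then $\sigma=\mathrm{id}$ and $f\in H$.*

*Proof.* Let $T$ be the Cayley tree of $F$ with respect to $a,b$. A *block* is a segment $[h,hz]$ with $h\in H$ and $z\in\{x,y\}$, oriented away from $h$. Since there is no cancellation, the axis of a non-trivial element of $H$ is a concatenation of blocks, each traversed in one of its two directions. A *run* is a maximal segment of the axis consisting only of $a$-edges or only of $b$-edges.

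The syllables of a block have lengths $1,1,3,2,1$, in this order. Only the first and last can merge with a syllable of an adjacent block, and such a merger gives a run of length $2$. So the runs of length $3$ are exactly the middle syllables of the blocks. Each lies between a run of length $1$ and a run of length $2$. Its block starts two edges away on the former side and ends three edges away on the latter side. Thus *the run lengths determine the blocks and their orientations.*

The map $\varphi(t)=f\sigma(t)$ is an automorphism of $T$ that takes $a$-edges to $a$-edges and $b$-edges to $b$-edges. It satisfies $\varphi(ut)=v\varphi(t)$. So it takes the axis of $u$ to the axis of $v$, runs to runs, and therefore oriented blocks of the first axis to oriented blocks of the second. Hence
$$\varphi(h)=h',\qquad\varphi(hz)=h'z'$$
for some $h,h'\in H$ and $z,z'\in\{x,y\}$. It follows that $\sigma(z)=z'$. Both $z$ and $z'$ are positive words involving both letters, so $\sigma=\mathrm{id}$. Then $f=h'h^{-1}\in H$. ∎

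### Proof of Theorem B

The group $C\le D$ is finite and centralizes the free group $H$, so $V=HC\cong H\times C$. We check the two conditions of Fact 1 for the family $\mathbb K$.

*$V$ is undistorted.* If $h\in H$ has length $n$ in $x,y$, then it has at least $n$ syllables as a reduced word in $a,b$. Since $\Gamma_{\mathbb K}$ is a subgraph of $\Gamma$, Lemma 2 gives $|h|_{\mathbb K}\ge n/2$. So for $Y=\{x,y\}\cup C$ and $c\in C$,
$$|hc|_Y\le n+1\le2|hc|_{\mathbb K}+2\max_{c'\in C}|c'|_{\mathbb K}+1.$$

*$V$ is almost malnormal.* Suppose that $V\cap gVg^{-1}$ is infinite. Its finite-index subgroup $H\cap gHg^{-1}$ is then non-trivial, so $gug^{-1}=v$ for some $u,v\in H\setminus\{1\}$. By Lemma 3, $g=fd$ with $f\in F$ and $d\in D$. Apply Lemma 4, taking $\sigma$ to be conjugation by $d$. It gives $d\in C$ and $f\in H$, so $g\in V$. ∎

### Proof of Theorem A

The group $G$ is infinite. By Fact 2 it has a loxodromic element $a_0$, and it is hyperbolic relative to $\mathbb K\sqcup\{A\}$, where $A=E(a_0)$. The subgroup $A$ is proper because $G$ is not virtually cyclic.

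Apply Fact 2 to this larger family. We obtain an element $b_0\notin A$ of infinite order and a virtually cyclic subgroup $B\ni b_0$ such that $G$ is hyperbolic relative to $\mathbb K\sqcup\{A,B\}$. Theorem B gives the required subgroup $H\times C$. If $G$ is torsion-free, then $C=1$. ∎

## 4. The known refinements

Neither result of this section is needed for Theorem A. They show that the short proof also gives its stronger forms.

**Corollary 5** ([MOY1, Theorem 5.1]). *Let $G$ be hyperbolic relative to $\mathbb K$. Let $S\le G$ contain an element of infinite order, and suppose that $S$ is neither virtually cyclic nor conjugate into a member of $\mathbb K$. Then there is a subgroup $H\times C$, hyperbolically embedded relative to $\mathbb K$, with $H\le S$ free of rank two and $C$ finite.*

*Proof.* We use [O2, Lemma 4.4], as stated in [AMO, Lemma 3.5]: if $P$ is a peripheral subgroup and $t\notin P$, then $th$ is loxodromic for all but finitely many $h\in P$.

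Let $s\in S$ have infinite order. If $s$ is not loxodromic, it lies in a conjugate $P'$ of a peripheral subgroup. Then $ts^n$ is loxodromic for $t\in S\setminus P'$ and large $n$. In either case $S$ contains a loxodromic element $a_0$.

The hypotheses on $S$ still hold for the family $\mathbb K\sqcup\{E(a_0)\}$, so $S$ contains an element $b_0$ that is loxodromic for this family. Apply Fact 2 and Theorem B, and note that $H\le\langle a_0,b_0\rangle\le S$. ∎

In the next corollary, the maximal finite normal subgroup comes out of the construction instead of being needed for it.

**Corollary 6** ([DGO, Theorem 6.14], [MOY2, Appendix B]). *Under the hypotheses of Theorem A, $G$ has a largest finite normal subgroup $K(G)$. For each $n\ge1$, some subgroup $F_n\times K(G)$, with $F_n$ free of rank $n$, is hyperbolically embedded relative to $\mathbb K$.*

*Proof.* Consider the subgroups $V=H\times C$ that are hyperbolically embedded relative to $\mathbb K$, with $H$ free on two elements $x,y$ and $C$ finite. We have shown that such subgroups exist. Choose one with $|C|$ minimal. We first show that $C$ is normal, so fix $g\in G$.

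Since $V$ is undistorted, the powers of $x$ and of $y$ are unbounded in $\Gamma_{\mathbb K}$, so $x$ and $y$ are loxodromic. The group $A=E(x)$ normalizes an infinite subgroup of $\langle x\rangle$. Almost malnormality gives $A\le V$, and hence $A\le\langle x\rangle\times C$.

No conjugate $tyt^{-1}$ lies in $A$. Otherwise almost malnormality would give $t\in V$, and $y$ would be conjugate in $H$ to a power of $x$. So $gyg^{-1}$ is loxodromic for $\mathbb K\sqcup\{A\}$. Put $B=E(gyg^{-1})$. The argument used for $A$ shows that $B\le gVg^{-1}$.

Theorem B now gives a hyperbolically embedded subgroup $H'\times C'$ with $C'\le A\cap B\le V\cap gVg^{-1}$. Every finite subgroup of $V$ lies in $C$, so $C'\le C\cap gCg^{-1}$. By minimality, $gCg^{-1}=C$.

Any finite normal subgroup of $G$ centralizes a non-trivial power of $x$. It therefore lies in $V$, and so in $C$. Thus $C=K(G)$, which settles the case $n=2$.

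For general $n$, the free group $H$ has a malnormal free subgroup $F_n$ of rank $n$ (see, for example, [J]). Finitely generated subgroups of free groups are undistorted, so $F_n\times C$ satisfies the conditions of Fact 1. ∎
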